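\documentclass[12pt]{article}
\usepackage{enumerate,amsmath,amsthm,amssymb,tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Maker--Breaker Crossing Games:\\ A Short Proof of the Transition at $p=2q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $(p,q)$-crossing game, Maker and Breaker alternately take $p$ and $q$ edges of a rectangular grid, and Maker tries to connect the left side of the grid to the right side. Day and Falgas-Ravry proved that the outcome on long grids changes at $p=2q$:
\begin{itemize}
\item for $p\geqslant 2q$, Maker wins on every grid with more than $q$ rows;
\item for $p<2q$, Breaker wins once the grid is long enough in terms of $q$ and the number of rows.
\end{itemize}
We give a short, self-contained proof of both statements. The original proof of the first goes through an auxiliary game and a long analysis of local configurations. We replace these by a single rule for Maker, whose cost is bounded by counting directed edges. The same rule works on other lattices.
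\end{abstract}

\section{Introduction}

\subsection{Results and organisation of the paper}

Write $[n]=\{1,\ldots,n\}$, and let $\Lambda_{m\times n}$ be the graph on $[m]\times[n]$ in which points at distance $1$ are adjacent. A \emph{crossing path} is a path from column $1$ to column $m$. In the \emph{$(p,q)$-crossing game} on $\Lambda_{m\times n}$, Maker and Breaker move alternately, starting with Maker. A move consists of taking $p$ unclaimed edges for Maker, and $q$ unclaimed edges for Breaker. Maker wins if her edges come to contain a crossing path, and Breaker wins if they never do. Throughout, $m,n,p,q$ are positive integers and $m\geqslant 2$.

Our purpose is to give a simpler proof of the main result of Day and Falgas-Ravry~\cite{DF1}, which has two parts.

\begin{theorem}[\cite{DF1}]\label{thm:maker}
If $p\geqslant 2q$ and $n\geqslant q+1$, then Maker wins the $(p,q)$-crossing game on $\Lambda_{m\times n}$ for every $m$.
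\end{theorem}

\begin{theorem}[\cite{DF1}]\label{thm:breaker}
For all $n$ and $q$ there is an $m_0=m_0(n,q)$ such that Breaker wins the $(p,q)$-crossing game on $\Lambda_{m\times n}$ whenever $p\leqslant 2q-1$ and $m\geqslant m_0$.
\end{theorem}

Nearly all of the difficulty lies in Theorem~\ref{thm:maker}, and this is where our argument is new. Maker's strategy can be described in a few lines. She views Breaker's edges in the dual grid, and roots each of his components at a vertex of the top or bottom row if it has one, and at a leftmost vertex otherwise. From each root she takes one step in each available direction, and continues to the right for as long as the edge just traversed is Breaker's. The last steps of these walks are the \emph{exits}. She then claims every unclaimed edge that is not an exit in both directions.

Section~\ref{sec:background} compares this with earlier work. Section~\ref{sec:prelim} contains two classical facts, with proofs. We prove Theorem~\ref{thm:breaker} in Section~\ref{sec:breaker} and Theorem~\ref{thm:maker} in Section~\ref{sec:maker}; neither section depends on the other. Section~\ref{sec:other} carries Maker's strategy over to other graphs, and Section~\ref{sec:concluding} contains some final remarks.

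\subsection{Background and earlier work}\label{sec:background}

The $(1,1)$-crossing game is Gale's game of Bridg-it. It was solved by Gross with a pairing strategy (see~\cite[p.~66]{Beck}), and it is also covered by Lehman's solution~\cite{Lehman} of the Shannon switching game. Day and Falgas-Ravry studied the biased game in~\cite{DF1} and applied their results in~\cite{DF2} to a percolation game on $\mathbb{Z}^2$. Dvo\v{r}\'ak, Mond and Souza~\cite{DMS} later found better Breaker strategies for the percolation game; their results concern the component of the origin rather than crossings of a strip.

The only earlier proof of Theorem~\ref{thm:maker} that we know of is the one in~\cite{DF1}. There Maker encloses each of Breaker's components, apart from a `gate' or a `bracket' of one of four shapes. To show that she can keep doing so, the authors pass to an auxiliary `secure game', in which Breaker plays one edge at a time but may overwrite Maker's edges. They solve that game by an analysis with three cases and eleven labelled subcases, several of which split further. They then transfer the solution back by suitably ordering the edges of each of Breaker's moves. Wallwork~\cite{Wallwork} followed the same route on the triangular grid, with eight shapes of bracket, and on the hexagonal grid.

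We keep several ideas from~\cite{DF1}. These are the double-response formulation, the aim of leaving four ways out of a component (or one, to the right, if it meets the top or bottom), and the plan of maintaining a position that Breaker cannot win in one move. We also note that Wallwork places his brackets for the hexagonal grid at an extreme vertex of the component. Our contribution is the definition of exits, together with the observation that Breaker's moves can destroy exits but never create them. This lets us bound the cost of answering a whole move by a subtraction. Brackets, the secure game, the case analysis and the reordering all become unnecessary.

Our proof of Theorem~\ref{thm:breaker} is a streamlined form of the argument by phases in~\cite{DF1}. We run it with an explicit pairing of Gross's kind in place of strategy stealing, and we claim no new idea for it.

\section{Preliminaries}\label{sec:prelim}

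\subsection{Basic definitions and duality}

Maker's edges are \emph{blue} and Breaker's are \emph{red}. We let the crossing game continue until the board is full, the last move possibly being a short one. This does not affect the winner.

The \emph{dual strip} $D_n$ has vertex set $\mathbb{Z}\times\{0,1,\ldots,n\}$. Points at distance $1$ are adjacent, except that there are no horizontal edges in rows $0$ and $n$. The vertices in these two rows are \emph{outer} and have degree $1$. The other vertices are \emph{inner} and have degree $4$. The \emph{height} of a vertex is its second coordinate, and a \emph{top-bottom path} is a path between rows $0$ and $n$.

If we draw the vertex $(x,y)$ of $D_n$ at the point $(x+\frac12,y+\frac12)$, then each edge of $\Lambda_{m\times n}$ is crossed by exactly one edge of $D_n$, called its \emph{dual}. The next lemma is standard; see~\cite[Chapter~3, Lemma~1]{BR}.

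\begin{lemma}[Duality]\label{lem:duality}
Suppose that every edge of $\Lambda_{m\times n}$ is red or blue, and that there is no blue crossing path. Then the duals of the red edges contain a top-bottom path.
\end{lemma}

\begin{proof}
Let $S$ consist of column $1$ and all vertices joined to it by blue paths, so that $S$ misses column $m$. The edges with exactly one end in $S$ are red; let $H$ be the graph formed by their duals. Each inner vertex of $H$ is the centre of a unit square of the board, and so has even degree in $H$. The bottom row of the board starts in $S$ and ends outside $S$, so $H$ has an odd number of vertices in row $0$. The same is then true of some component of $H$. As this component has an even number of vertices of odd degree, it also meets row $n$.
\end{proof}

\subsection{The $(1,1)$-crossing game: a pairing}

A \emph{block} is the subgraph formed by $n+2$ consecutive columns of the board, without the vertical edges in the first and last of these columns.

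\begin{lemma}[Pairing]\label{lem:pairing}
The edges of a block can be partitioned into $n^2$ pairs so that every crossing path of the board contains both edges of some pair.
\end{lemma}

\begin{proof}
Number the columns of the block $0,\ldots,n+1$. Let each vertex $(x,y)\in[n]^2$ \emph{own} a pair of the edges at it: those going
\[
\text{left and down if }x<y,\qquad \text{left and right if }x=y,\qquad \text{right and up if }x>y.
\]
Every edge of the block has exactly one owner. A crossing path contains a subpath from column $0$ to column $n+1$ whose internal vertices lie in $[n]^2$. If there are $k$ internal vertices, then between them they own all $k+1$ edges of the subpath, so one of them owns two.
\end{proof}

\section{The $(2q-1,q)$-crossing game: Breaker wins by pairing in many blocks}\label{sec:breaker}

\begin{proof}[Proof of Theorem~\ref{thm:breaker}]
Let $K=(6q-2)^{n^2}+q-1$ and $m_0=(n+1)K+1$. Fix $K$ edge-disjoint blocks, each paired as in Lemma~\ref{lem:pairing}. Call a block \emph{$k$-good} if it has exactly $k$ red edges, these lie in different pairs, and the other $n^2-k$ pairs contain at most one blue edge in total. By Lemma~\ref{lem:pairing}, Breaker wins if he obtains an $n^2$-good block.

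For $k<n^2$, Breaker can \emph{advance} a $k$-good block by claiming an edge in one of those other pairs, choosing the partner of their blue edge if they have one. The pairs still without a red edge then have no blue edge either. So the block is now $(k+1)$-good, and Maker needs at least two further edges in it to spoil this.

We show by induction on $k\leqslant n^2$ that Breaker can reach a position in which he is to move and at least $(6q-2)^{n^2-k}$ blocks are $k$-good. This holds for $k=0$, since Maker's first move spoils at most $q-1$ blocks.

Suppose it holds for some $k<n^2$, and put $N=(6q-2)^{n^2-k-1}$. In each of the next $2N$ rounds, Breaker advances $q$ of the $k$-good blocks and Maker replies. He does not run out of blocks, because he starts with at least $2N(3q-1)$ and each round uses up at most $p+q\leqslant 3q-1$. In all he advances $2Nq$ distinct blocks. Maker claims at most $2N(2q-1)$ edges in these rounds, and so spoils at most $N(2q-1)$ of the advanced blocks. This leaves at least $N$ blocks that are $(k+1)$-good, which completes the induction.
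\end{proof}

\section{The $(2q,q)$-crossing game: Maker wins by counting exits}\label{sec:maker}

Following~\cite{DF1}, we consider the \emph{$q$-double-response game}, which we play on the edges of $D_n$. Breaker starts. In each round he claims $r$ edges, for an $r\in[q]$ of his choice, and Maker replies by claiming $2r$ edges. Maker wins if there is never a red top-bottom path.

\begin{theorem}[\cite{DF1}]\label{thm:response}
Maker wins the $q$-double-response game on $D_n$ whenever $n\geqslant q+1$.
\end{theorem}

The idea of the proof is as follows. Each edge Breaker takes costs him at most one root, and so at most four exits. Two of the lost exits are the two directions of that edge itself, and Maker only has to deal with the other two.

Assume from now on that $n\geqslant 2$. Order the vertices of $D_n$ by putting the outer vertices before the inner ones, and ordering each of these two classes lexicographically. In particular, each row is ordered from left to right. A \emph{dart} is an ordered pair $(v,w)$ of adjacent vertices, and $v$ is its \emph{tail}. Thus each edge has two darts. Let $R$ be a finite set of edges of $D_n$.

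\begin{definition}[Roots]
An \emph{$R$-component} is a component of the graph $(V(D_n),R)$, possibly a single vertex. The first vertex of an $R$-component is its \emph{root}, and we call such vertices \emph{$R$-roots}.
\end{definition}

\begin{definition}[Arms, exits, open edges]
An \emph{$R$-arm} is a path $v_0v_1\ldots v_k$ in $D_n$, with $k\geqslant 1$, such that
\begin{itemize}
\item $v_0$ is an $R$-root;
\item every step after the first goes to the right;
\item the last edge is not in $R$, and all the other edges are in $R$.
\end{itemize}
The last dart $(v_{k-1},v_k)$ of an $R$-arm is an \emph{$R$-exit}. An edge is \emph{$R$-open} if both of its darts are $R$-exits.
\end{definition}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\draw[gray!35] (-0.3,-0.3) grid (4.3,4.3);
\draw[red,line width=2.2pt] (3,3)--(1,3)--(1,2)--(2,2)--(2,1);
\draw[blue,very thick,dashed]
 (1,3)--(0,3) (1,3)--(1,4) (2,3)--(2,4) (2,3)--(2,2) (3,3)--(3,4)
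 (3,3)--(3,2) (2,1)--(1,1) (2,1)--(3,1) (2,1)--(2,0);
\draw[->,very thick] (1,2)--(0.1,2);
\draw[->,very thick] (1,2)--(1,1.1);
\draw[->,very thick] (2,2)--(2.9,2);
\draw[->,very thick] (3,3)--(3.9,3);
\foreach \x/\y in {1/2,1/3,2/3,3/3,2/2,2/1} \fill[red] (\x,\y) circle (0.08);
\draw[thick] (1,2) circle (0.19);
\end{tikzpicture}
\caption{A component with five edges (solid red), away from the outer rows. Its root is circled and its four exits are the arrows. The dashed blue edges are not open, so Maker will have claimed them.}
\label{fig:exits}
\end{figure}

See Figure~\ref{fig:exits} for an example. We shall use two immediate consequences of the definitions.
\begin{enumerate}[(A)]
\item \emph{If an $R$-exit does not point right, then its tail is an $R$-root.} Indeed, its arm has only one step.
\item \emph{An $R$-arm never traverses an edge of $R$ leftwards.} Indeed, only its first step could do so, and then $v_1$ would precede the root $v_0$ of its own component.
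\end{enumerate}

We first show that Breaker cannot win quickly using open edges.

\begin{lemma}\label{lem:distance}
Suppose that $R$ contains no top-bottom path, and let $F$ be a set of fewer than $n$ edges, all $R$-open. Then $R\cup F$ contains no top-bottom path.
\end{lemma}

\begin{proof}
Let $h(v)$ be the height of the root of the $R$-component containing $v$. Outer vertices come first in the order, and no $R$-component meets both outer rows. Hence $h=0$ on row $0$ and $h=n$ on row $n$. Also, $h$ does not change along edges of $R$.

Now consider an $R$-open edge, and name its ends $v,w$ so that $(w,v)$ does not point right. By (A), $w$ is an $R$-root, so its height is $h(w)$. Since $(v,w)$ is also an $R$-exit, $w$ lies on an arm starting at height $h(v)$. An arm can change height only in its first step, so $|h(w)-h(v)|\leqslant 1$. Therefore a top-bottom path in $R\cup F$ would need at least $n$ edges of $F$.
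\end{proof}

Next we count the exits. As there are infinitely many, we count the other darts instead.

\begin{lemma}\label{lem:count}
The number of darts that are not $R$-exits equals the sum of the degrees of the (finitely many) vertices that are not $R$-roots.
\end{lemma}

\begin{proof}
Let $C$ be an $R$-component with root $u$. Each dart $(u,v)$ is the first step of exactly one arm. This is clear if $uv\notin R$. If $uv\in R$, then $v$ comes after $u$, so $v$ is neither outer nor the left neighbour of $u$. The arm then continues to the right from $v$, and stops after the first edge that is not in $R$.

These arms have distinct exits: those starting up and down end in the rows above and below $u$, and those starting left and right end in the row of $u$, on opposite sides of it. Moreover, the tail of an exit lies in the component where its arm starts. So exactly $\deg u$ of the $\sum_{v\in C}\deg v$ darts with tail in $C$ are exits. Summing over $C$ gives the lemma.
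\end{proof}

The following lemma is the key step.

\begin{lemma}\label{lem:cost}
Let $F$ be a set of $r$ edges, all $R$-open, and let $R'=R\cup F$. Then at most $2r$ edges outside $F$ are $R$-open but not $R'$-open.
\end{lemma}

\begin{proof}
Adding an edge merges at most two components, and the earlier of their roots remains a root. So the $R'$-roots are the $R$-roots with at most $r$ of them removed.

We claim that every $R'$-exit is an $R$-exit. Let $v_0\ldots v_k$ be an $R'$-arm. If it has no edge in $F$, then it is an $R$-arm. Otherwise let $v_{i-1}v_i$ be its last edge in $F$, and note that $i<k$. The reversed dart $(v_i,v_{i-1})$ is an $R$-exit, because the edges of $F$ are $R$-open. It does not point right, by (B) applied to $R'$. So $v_i$ is an $R$-root by (A), and $v_i\ldots v_k$ is an $R$-arm with the same last dart. This proves the claim.

By the claim and Lemma~\ref{lem:count}, the number of $R$-exits that are not $R'$-exits is the sum of the degrees of the removed roots, which is at most $4r$. Among these lost exits are all $2r$ darts of edges in $F$. Every other edge that stops being open has a dart among the remaining lost exits, of which there are at most $2r$.
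\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:response}]
Let $R$ be the current set of red edges. Maker ensures that, whenever Breaker is to move,
\begin{enumerate}[(i)]
\item $R$ contains no top-bottom path, and
\item every unclaimed edge is $R$-open.
\end{enumerate}
Both hold at the start, when $R$ is empty and every dart is an exit. Suppose that they hold and Breaker claims a set $F$ of $r\leqslant q<n$ edges. These edges are $R$-open by (ii), so Lemma~\ref{lem:distance} gives (i) for $R\cup F$. By (ii) and Lemma~\ref{lem:cost}, at most $2r$ of the edges still unclaimed fail to be $(R\cup F)$-open. Maker claims them, which restores (ii). She completes her move arbitrarily, as extra blue edges cannot violate (i) or (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maker}]
Identify each edge of $\Lambda_{m\times n}$ with its dual in $D_n$. Maker makes her first move arbitrarily. She then follows the strategy above, requiring (ii) only for edges of the board, since Breaker can claim no others. This needs at most $2q\leqslant p$ edges per move. When the board is full there is no red top-bottom path, so by Lemma~\ref{lem:duality} there is a blue crossing path.
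\end{proof}

\section{Other graphs}\label{sec:other}

Day and Falgas-Ravry~\cite[Section~5]{DF1} expected their strategy to adapt to other lattices, at the price of new brackets and a new case analysis for each. Our proof of Theorem~\ref{thm:response} uses very little about the square lattice, and in particular it does not use planarity.

\begin{definition}[Layered strip]
A \emph{layered strip of width $n$} is a countable graph whose vertices are given heights in $\{0,\ldots,n\}$ so that
\begin{itemize}
\item the heights of adjacent vertices differ by at most $1$;
\item the \emph{outer} vertices, those of height $0$ or $n$, form an independent set;
\item the other vertices are partitioned into two-way infinite paths, each of constant height.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:layered}
Consider a layered strip of width $n\geqslant q+1$ and maximum degree $\Delta$. Suppose that in each round Breaker claims $r\leqslant q$ edges and Maker replies with $(\Delta-2)r$ edges. Then Maker can prevent a red path between heights $0$ and $n$.
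\end{theorem}

\begin{proof}
Orient each of the infinite paths, and let `right' and `left' mean forwards and backwards along them. Order the outer vertices first and the others path by path, each from left to right. Now repeat Section~\ref{sec:maker}, taking $R$ to be a maximal forest of red edges, which we extend in each round by a subset $F$ of Breaker's new edges. Its components are those of the red graph.

Only two things change. In Lemma~\ref{lem:count}, distinct arms from a root have distinct exits because $R$ contains a unique path from the root to the tail of an exit. In Lemma~\ref{lem:cost}, at most $\Delta|F|$ exits are lost, so at most $(\Delta-2)|F|$ edges outside $F$ stop being open.
\end{proof}

For example, take an infinite strip of the triangular lattice with $n$ rows of vertices. The triangles between two consecutive rows form a two-way infinite path in the dual strip, which is therefore a layered strip of width $n$ with $\Delta=3$. So for $n\geqslant q+1$, Maker can stop Breaker by answering $r$ edges with $r$ edges. This recovers Wallwork's theorem on the $q$-response game~\cite{Wallwork}, which was stated for $n\geqslant q+2$.

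\section{Concluding remarks}\label{sec:concluding}

The edges that Maker needs in Section~\ref{sec:maker} are determined by the current set of red edges. They do not depend on $q$, or on the order in which the red edges were played. The hypothesis $n\geqslant q+1$ is needed only to ensure that $n\geqslant 2$ and to apply Lemma~\ref{lem:distance}.

On Breaker's side, our value of $m_0$ has exponent $n^2$, where that of~\cite{DF1} has $n^2+(n-1)^2$. Day and Falgas-Ravry ask whether $m_0$ can be taken subexponential in $n$ for fixed $q$. Our argument does not answer this question.

\end{document}
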